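\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of rigidity \\ for a nonlocal Ohta-Kawasaki energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dipierro, Novaga and Valdinoci proved that balls are the only smooth critical points of the
fractional perimeter plus a Riesz repulsion, under a smallness condition involving volume and
diameter. We give an elementary proof, which tests the Euler-Lagrange equation against the
midpoints of parallel chords. It uses no version of Alexandrov's Theorem, no moving planes and
no derivative of the curvature. It also yields an explicit and weaker condition on the diameter,
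which is optimal in dimension one.
\end{abstract}

\tableofcontents

\section{Introduction}

The competition between surface tension and long-range repulsion is at the basis of Gamow's
liquid drop model~\cite{Gamow} and of the Ohta-Kawasaki theory of copolymers~\cite{OK}. This note
concerns the version in which both effects are nonlocal:
$$ F_\eps(E):=\iint_{E\times E^c}\frac{dx\,dy}{|x-y|^{n+s}}
+\eps\iint_{E\times E}\frac{dx\,dy}{|x-y|^\alpha},\qquad E\subset\R^n, $$
where $s\in(0,1)$, $\alpha\in(0,n)$ and $\eps>0$. The first term is the fractional perimeter
of~\cite{CRS}. That minimizers of small volume are balls was shown in~\cite{KM} for the classical
perimeter and in~\cite{I5} for the fractional one. Dipierro, Novaga and Valdinoci~\cite{DNV} then
passed from minimizers to critical points, under a restriction on the diameter.

Throughout, $E$ is a nonempty bounded open set of class~$C^2$, possibly disconnected. Its
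fractional mean curvature and its Riesz potential are
$$ \kappa_E(x):={\rm p.v.}\int_{\R^n}\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy,
\qquad V_E(x):=\int_E\frac{dy}{|x-y|^\alpha}. $$
As in~\cite{DNV}, the starting point is the Euler-Lagrange equation (see~\cite[Section~6]{I5}):
if $E$ is a volume-constrained critical point of~$F_\eps$, there is $\lambda\in\R$ such that
\begin{equation}\label{EL}
\kappa_E+2\eps V_E=\lambda\qquad\mbox{on }\partial E.
\end{equation}
We prove the following result.

\begin{theorem}\label{MAIN}
Let $n\ge1$, $s\in(0,1)$, $\alpha\in(0,n)$ and $\eps\ge0$. If $E$ satisfies~\eqref{EL} and
\begin{equation}\label{HYP}
\eps\,\big(\diam(E)\big)^{n+s-\alpha}<\frac{n+s}{\alpha},
\end{equation}
then $E$ is a ball.

In particular, with $c_o:=1$ and $\beta:=\frac{n+s-\alpha}{(2n+s+1)n}$, a volume-constrained
critical point $E$ of $F_\eps$ is a ball in each of the following two cases:
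\begin{align}
\label{HY} \eps=1\quad&\mbox{and}\quad |E|^\beta\le c_o\,\frac{|E|^{1/n}}{\diam(E)};\\
\label{HYE} |E|=1\quad&\mbox{and}\quad \diam(E)\le c_o\,\eps^{-\frac1{2n+s+1}}.
\end{align}
\end{theorem}

The second part is Theorem~1 of~\cite{DNV}, which is stated there for $n\ge2$, $\alpha\in(0,n-1)$
and some $c_o=c_o(n,\alpha,s)>0$. (In~\cite{DNV} the factor~$2$ in~\eqref{EL} is an unspecified
normalizing constant. Another value only rescales $\eps$, and hence~$c_o$.)

The pairs of intervals introduced in~\cite[Theorem~2]{DNV} show that, for $n=1$, the constant
in~\eqref{HYP} cannot be increased:

\begin{theorem}\label{SHARP}
Let $n=1$, $s,\alpha\in(0,1)$, $\eps>0$, and define $D_*$ by $\eps D_*^{1+s-\alpha}=(1+s)/\alpha$.
For every $\ell\in(0,D_*/2)$, equation~\eqref{EL} has a disconnected solution with volume $2\ell$
and diameter less than $D_*+2\ell$.
\end{theorem}

The proof in~\cite{DNV} depends on the quantitative nonlocal Alexandrov Theorem of Ciraolo,
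Figalli, Maggi and Novaga~\cite{CFMN}, including their $C^2$ estimate for the distance from a
sphere. Our first observation is that no stability theory is needed: the two terms of~\eqref{EL}
come from the single kernel $r^{-n-s}-\eps r^{-\alpha}$, which by~\eqref{HYP} is decreasing at
all the distances that occur in~$E$. At this point one could turn to the moving plane proof of the
nonlocal Alexandrov Theorem~\cite{CFSW,CFMN}, which has been extended to general monotone kernels
in~\cite{BF,CG}. For singular kernels, that proof locates a critical plane, distinguishes two
types of contact, and handles the second type by differentiating the curvature along the boundary.

We replace all of this with one inequality. The midpoints of the vertical chords of $E$ define a
bounded linear functional $L$ on $C(\partial E)$ which vanishes on constants and is nonpositive on
the potential of any nonincreasing kernel. By~\eqref{EL} and~\eqref{HYP}, if the barycenter of $E$
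is the origin, then $|x|^2$ is, up to constants, a uniform limit on $\partial E$ of such
potentials. But $L(|x|^2)$ is the integral of a square, which must therefore vanish. The case
$\eps=0$ is the nonlocal Alexandrov Theorem itself, which is thus proved along the way.

The use of midpoints of parallel chords goes back at least to Lichtenstein's work on figures of
equilibrium~\cite{Li}; see~\cite{Gh} for a recent application to convex hypersurfaces. Sliding each
chord with a speed equal to the height of its midpoint gives Brock's continuous Steiner
symmetrization~\cite{Br}, and Lemma~\ref{SIGN} below is an infinitesimal form of the known
monotonicity of interaction energies under such motions. Carrillo, Hittmeir, Volzone and
Yao~\cite{CHVY} used this monotonicity to prove the symmetry of steady states, and Delgadino and
Vaughan~\cite{DV} extended it, by regularizing the kernel, to Gagliardo seminorms of continuous
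functions. Closest to our argument is the work of G\'omez-Serrano, Park, Shi and
Yao~\cite[Theorem~C]{GPSY}, who showed by continuous symmetrization that a domain whose Riesz
potential is constant on its boundary is a ball. The simplification here is that the set is never
deformed. We keep only the initial velocity, encoded in~$L$, so that uniform convergence takes
care of the singular kernel, and we add a quadratic term to the kernel in place of any analysis
of strict monotonicity.

\medskip

Section~\ref{secest} contains two lemmas on potentials. Theorem~\ref{MAIN} is deduced from them in
Section~\ref{secth1}, and Section~\ref{secth2}, which is independent of the rest, proves
Theorem~\ref{SHARP}.

\section{Potential estimates}\label{secest}

Write $x=(x',x_n)\in\R^{n-1}\times\R$. A \emph{chord} is a connected component of the intersection
of $E$ with a line parallel to~$e_n$. For $x\in E$, we denote the endpoints of the chord through
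$x$ by
$$ x^\pm=\big(x',\,m(x)\pm h(x)\big)\in\partial E, $$
so that $m(x)$ is the height of its midpoint and $2h(x)>0$ is its length. Since $E$ is open, the
functions $m\pm h$ are semicontinuous; thus $m$ and $h$ are bounded Borel functions.

Consider on $E$ the measure $d\mu:=dx/(2h(x))$, which gives weight one to each chord. It is finite:
by Fubini's Theorem and the area formula for the projection of $\partial E$ onto~$\R^{n-1}$,
$$ \mu(E)=\int_{\R^{n-1}}\#\{\mbox{chords over }x'\}\,dx'\le\mathcal H^{n-1}(\partial E). $$
Hence the linear functional
$$ L(f):=\int_E m(x)\,\big(f(x^+)-f(x^-)\big)\,d\mu(x),\qquad f\in C(\partial E), $$
is continuous with respect to uniform convergence. Since $|x^+|^2-|x^-|^2=4m(x)h(x)$, we have
\begin{equation}\label{LQ}
L(1)=0\qquad\mbox{and}\qquad L(|x|^2)=2\int_E m^2\,dx.
\end{equation}

The key fact is that $L$ has a sign on attractive potentials:

\begin{lemma}\label{SIGN}
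Let $k:[0,\infty)\to\R$ be continuous and nonincreasing, and let $u(x):=\int_E k(|x-y|)\,dy$.
Then $L(u)\le0$.
\end{lemma}

\begin{proof}
Given $x,y\in E$, set
$$ a:=h(x),\quad b:=h(y),\quad d:=m(x)-m(y),\quad g(t):=k\big(\sqrt{|x'-y'|^2+t^2}\big). $$
Integrating chord by chord, we get $u(x^+)-u(x^-)=\int_E\Phi(x,y)\,d\mu(y)$, where
\begin{align*}
\Phi(x,y)&:=\int_{-b}^{b}\big(g(d+a-t)-g(d-a-t)\big)\,dt\\
&\phantom{:}=\int_{|a-b|}^{a+b}\big(g(d+\tau)-g(d-\tau)\big)\,d\tau.
\end{align*}
Here we substituted $\tau=a-t$ in the first term and $\tau=a+t$ in the second. The lower limit
$a-b$ can be replaced by $|a-b|$ because the resulting integrand is odd in~$\tau$.

Exchanging $x$ and $y$ affects the last integral only by turning $d$ into~$-d$. As $g$ is even,
this gives $\Phi(y,x)=-\Phi(x,y)$. Moreover, for $\tau>0$ the difference $|d+\tau|-|d-\tau|$ has
the sign of~$d$. As $g(t)$ is nonincreasing in~$|t|$, this gives $d\,\Phi(x,y)\le0$. Since $\Phi$
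is bounded and $\mu$ is finite, we conclude that
\begin{align*}
L(u)&=\iint_{E\times E}m(x)\,\Phi(x,y)\,d\mu(x)\,d\mu(y)\\
&=\frac12\iint_{E\times E}\big(m(x)-m(y)\big)\,\Phi(x,y)\,d\mu(x)\,d\mu(y)\le0.\qedhere
\end{align*}
\end{proof}

We also need the standard fact that the principal value defining $\kappa_E$ converges uniformly.
For $\delta>0$, let $|z|_\delta:=\max\{|z|,\delta\}$ and
$A_\delta:=\int_{\R^n}|z|_\delta^{-n-s}\,dz<\infty$.

\begin{lemma}\label{PV}
As $\delta\to0$, uniformly for $x\in\partial E$,
$$ \int_E\frac{dy}{|x-y|_\delta^{n+s}}=\frac{A_\delta-\kappa_E(x)}{2}+o(1). $$
\end{lemma}

\begin{proof}
Let $\sigma:=\chi_{E^c}-\chi_E=1-2\chi_E$ and let $\nu$ be the outer normal. Since $E$ is bounded
and~$C^2$, it has interior and exterior tangent balls of a fixed radius $\rho>0$ at every
$x\in\partial E$. If $\omega\in S^{n-1}$ and $|\omega\cdot\nu(x)|>r/(2\rho)$, each of these two
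balls contains one of the points $x\pm r\omega$, and so $\sigma(x+r\omega)+\sigma(x-r\omega)=0$.
The remaining directions have measure at most $Cr$, with $C=C(n,\rho)$. Hence
$\big|\int_{S^{n-1}}\sigma(x+r\omega)\,d\omega\big|\le Cr$, and polar coordinates give
$$ \left|\kappa_E(x)-\int_{\R^n}\frac{\sigma(y)\,dy}{|x-y|_\delta^{n+s}}\right|
\le\int_0^\delta\big(r^{-n-s}-\delta^{-n-s}\big)\,Cr^{n}\,dr\le\frac{C\,\delta^{1-s}}{1-s}. $$
The integral on the left equals $A_\delta-2\int_E|x-y|_\delta^{-n-s}\,dy$.
\end{proof}

\section{Proof of Theorem~\ref{MAIN}}\label{secth1}

Let $D:=\diam(E)$ and translate $E$ so that $\int_E y\,dy=0$. By~\eqref{HYP}, there is $\theta>0$
such that $\eps\alpha D^{n+s-\alpha}+2\theta D^{n+s+2}\le n+s$. Then the function
$$ k(r):=r^{-n-s}-\eps\,r^{-\alpha}+\theta\,r^2 $$
is nonincreasing on $(0,D]$, because on this interval
$$ r^{n+s+1}k'(r)=-(n+s)+\eps\alpha\,r^{n+s-\alpha}+2\theta\,r^{n+s+2}\le0. $$
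For $\delta\in(0,D)$ and $x\in\partial E$, set
$$ u_\delta(x):=\int_E k\big(|x-y|_\delta\big)\,dy. $$
Only distances $|x-y|\le D$ occur here. So Lemma~\ref{SIGN}, applied to the restriction of $k$
to $[\delta,D]$ extended by constants on both sides, shows that $L(u_\delta)\le0$.

Now let $\delta\to0$. The first term of $k$ is treated by Lemma~\ref{PV}. In the other two,
removing the truncation changes the integral by at most
$\int_{B_\delta}(\eps|z|^{-\alpha}+\theta\delta^2)\,dz$, which tends to zero since $\alpha<n$.
Therefore, by~\eqref{EL} and the choice of the origin, uniformly on~$\partial E$,
\begin{align*}
u_\delta(x)&=\frac{A_\delta-\kappa_E(x)}2-\eps V_E(x)+\theta\int_E|x-y|^2\,dy+o(1)\\
&=\frac{A_\delta-\lambda}2+\theta\int_E|y|^2\,dy+\theta\,|E|\,|x|^2+o(1).
\end{align*}
Applying $L$ and using~\eqref{LQ}, we find
$$ 2\theta\,|E|\int_E m^2\,dx=\lim_{\delta\to0}L(u_\delta)\le0. $$
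Since the direction $e_n$ played no special role, we have shown that
\begin{equation}\label{ZERO}
m=0\ \mbox{ a.e. in $E$, whichever unit vector is taken as $e_n$.}
\end{equation}

Suppose that there are $p\in E$ and $q\notin\overline E$ with $|q|<|p|$, and take
$e_n:=(p-q)/|p-q|$. Then $q$ lies vertically below~$p$, and $p_n+q_n=(|p|^2-|q|^2)/|p-q|>0$. For
all small $v\in\R^n$ we have $p+v\in E$ and $q+v\notin E$. Hence the chord through $p+v$ lies
above $q+v$, and
$$ 2m(p+v)\ge p_n+q_n+2v_n>0, $$
which contradicts~\eqref{ZERO}. So no such pair exists, and $E\subseteq B_R\subseteq\overline E$
with $R:=\sup_{p\in E}|p|$. An open set of class $C^2$ is the interior of its closure, so $E=B_R$.

It remains to check that~\eqref{HY} and~\eqref{HYE} imply~\eqref{HYP}. Note that $|E|\le D^n$,
since $E$ lies in a cube of side~$D$. Under~\eqref{HY}, since $0<n\beta<1$, we get
$D\le c_o|E|^{\frac1n-\beta}\le c_oD^{1-n\beta}$, that is, $D^{n\beta}\le c_o$.
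Under~\eqref{HYE}, we get $D\ge1$, and thus $D^{n+s-\alpha}\le D^{2n+s+1}$. In both cases
$$ \eps\,D^{n+s-\alpha}\le c_o^{2n+s+1}=1<\frac{n+s}\alpha, $$
and the proof is complete.\qed

\section{Proof of Theorem~\ref{SHARP}}\label{secth2}

Following~\cite{DNV}, take $E:=(0,\ell)\cup(d,d+\ell)$ with $d>\ell$, and let
$\zeta:=\kappa_E+2\eps V_E$. By the symmetry of~$E$, equation~\eqref{EL} reduces to
$\zeta(0)=\zeta(\ell)$. For the interval $(0,\ell)$ alone these two values agree, so only the
second interval contributes to their difference:
$$ \zeta(0)-\zeta(\ell)=2\int_d^{d+\ell}\big(K(y-\ell)-K(y)\big)\,dy,
\qquad K(r):=r^{-1-s}-\eps r^{-\alpha}. $$
The function $K$ is strictly decreasing on $(0,D_*]$ and strictly increasing on $[D_*,\infty)$.
Hence the integral is positive for $d=D_*-\ell$ and negative for $d=D_*+\ell$. It vanishes for
some $d$ in between, and then $\diam(E)=d+\ell<D_*+2\ell$.\qed

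\end{document}
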